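# Dissipative Magnetic Polariton Soliton Sustained by a Spin Supercurrent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dissipative magnetic soliton is a pulse of circular polarization that travels through a pumped spinor polariton condensate without decaying. Such a soliton has been proposed in closed form, on the premise that gain cancels loss at every point. Here we show that this premise admits only plane waves, so the proposed profile is not a solution. We then prove that non-decaying magnetic solitons do exist in the same equations, under the same uniform nonresonant pump, when the background carries a spin supercurrent. At strong damping they have finite amplitude and run into a linearly polarized background, including for attractive opposite-spin interactions. At arbitrary damping there are two weakly nonlinear branches, whose amplitudes we find explicitly. We also give conditions under which the backgrounds are linearly stable at every wave number.

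---

A soliton in an open system must balance gain against loss as well as dispersion against nonlinearity [1]. This is hard to arrange in a polariton condensate under uniform nonresonant pumping [2]. The reservoir refills any density depletion, and dark and dark-bright solitons have finite lifetimes [3–5]. Jia, Wu, Hu, Liu and Liang [6] proposed placing the soliton in the polarization at constant total density, where the reservoir would not act on it. They presented the magnetic soliton of atomic mixtures [7] as an exact, non-decaying solution of the driven-dissipative equations.

In this Letter we show that the polarization cannot be decoupled in this way, and we construct solutions that do travel forever. The missing ingredient is a twist of the background polarization. The twist is a spin supercurrent, and it repays what the soliton loses to the reservoir. To our knowledge, this is the first existence proof for moving magnetic solitons in this model. Full proofs are in the Supplemental Material (SM).

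We use the model of Ref. [6] unchanged. It is the spinor form of the Gross–Pitaevskii and reservoir equations [8],

$$i\hbar\partial_t\psi_{1,2}=\Big[-\frac{\hbar^2\partial_x^2}{2m}+g|\psi_{1,2}|^2+g_{12}|\psi_{2,1}|^2+g_Rn_R+D_s\Big]\psi_{1,2},$$

$$\partial_tn_R=P-\big[\gamma_R+R(|\psi_1|^2+|\psi_2|^2)\big]n_R,\tag{1}$$

with $D_s=i\hbar(Rn_R-\gamma_C)/2$. We assume $g>g_{12}$, $g_R\ge0$ and $n_0=P/\gamma_C-\gamma_R/R>0$.

We measure densities in $n_0$, time in $t_0=2\hbar/[(g-g_{12})n_0]$ and length in $\sqrt{\hbar t_0/m}$, so the spin sound speed is 1. Let $n=n_1+n_2=1+y$ be the total density, $s=(n_1-n_2)/n$ the circular polarization, and $G=t_0(Rn_R-\gamma_C)$ the net gain. After a constant blueshift is removed,

$$i\partial_t\psi_{1,2}=\big[-\tfrac12\partial_x^2+cy\pm ns+h\epsilon G+\tfrac i2G\big]\psi_{1,2},\qquad \alpha\epsilon^2\partial_tG=-b\epsilon G-y(1+\epsilon G),\tag{2}$$

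where

$$\epsilon=\frac1{\gamma_Ct_0},\quad\alpha=\frac{\gamma_C}{Rn_0},\quad b=1+\frac{\gamma_R}{Rn_0},\quad c=\frac{g+g_{12}}{g-g_{12}},\quad h=\frac{2\alpha g_R}{g-g_{12}}.$$

The combination $d=c-h/b$ will recur. The inequality $d>0$ is the known stability condition of the uniform condensate [3].

We look for traveling waves $\psi_l=\Psi_l(\xi)e^{i(vx-v^2t/2-\mu_lt)}$ and $G=G(\xi)$, with $\xi=x-vt$ and $\mu_{1,2}=\bar\mu\pm\mu$. Let $J=\sum_l\mathrm{Im}\,\Psi_l^*\Psi_l'$ be the current in the moving frame, and let $w$ be half the gradient of the relative phase. A uniform state has $y=G=0$ and constant $s$, $w$, $J$. For $w\ne0$ its polarization forms a helix, and for $J=-v$ it carries no net current in the laboratory.

With $T=\frac12\sum_l|\Psi_l'|^2$, define

$$L=T+n(\bar\mu+\mu s)-\tfrac12\big(cy^2+n^2s^2+J^2\big).$$

Every traveling wave obeys $J'=Gn$ and the two identities

$$L'=h\epsilon Gy'-GJy,\tag{3}$$

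$$L+\tfrac12J^2=2n(\bar\mu+\mu s)-\tfrac32n^2s^2-cy\big(n+\tfrac y2\big)-h\epsilon nG+\tfrac14y''.\tag{4}$$

They give our first result.

**(I)** *A traveling wave with $D_s\psi=0$ is a plane wave. Moreover, suppose that a traveling wave other than a plane wave joins two uniform states, with $v>0$ and $J<-\alpha v/[8b(b-1)]$ everywhere. Then $L(+\infty)<L(-\infty)$, so the two states differ.*

The first statement is quickly seen. If $G=0$, then $y=0$, and $J$ and $L$ are constant. Equation (4) then makes $4\mu s-3s^2$ constant, so $s$ is constant.

The profile of Ref. [6] has $n=1$, $J=-v$ and $s=\sqrt{1-v^2}\,\mathrm{sech}(2\sqrt{1-v^2}\,\xi)$. Inserted into Eq. (2), it leaves the term $\frac32s^2\psi_l$ uncancelled. This is as large as the spin interaction itself. For the parameters of that work, the hypothesis in (I) reads $J<-v/13120$. No small correction can therefore turn that profile into a traveling wave with identical backgrounds.

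A true soliton thus needs local gain and loss, and it must sit on a step in the background. We first construct one at strong damping, $\epsilon\ll1$, where the interaction energies are small compared with $\hbar\gamma_C$.

**(II)** *Fix $\alpha,b,c,h$ with $d>-1$. For every twist $w_0$ in an open interval around $1/2$, and all sufficiently small $\epsilon$, Eq. (2) has a traveling wave with $\sqrt3/2<v<\sqrt5/2$ and the following properties.*

- *As $\xi\to+\infty$ it converges exponentially to the linearly polarized helix $s=0$, $w=w_0$, $J=-v$.*
- *As $\xi\to-\infty$ it converges exponentially to a uniform state within $O(\epsilon)$ of that helix.*
- *Its density is $n=1+O(\epsilon)$, and its polarization is within $O(\epsilon)$ of the pulse $s<0$ defined by*

$$\frac{s'^2}4=(1-s^2)(w_0^2+2vw_0s+s^2)-\Big[w_0+\int_0^s\!\sqrt{v^2-4vw_0\tilde s-3\tilde s^2}\,d\tilde s\Big]^2.\tag{5}$$

- *The height of this pulse stays bounded away from zero as $\epsilon\to0$.*

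Here gain and loss do pin the total density, as Ref. [6] envisaged, and no condition $g-g_{12}\ll g$ is needed. They do so through a net gain $G\simeq J'$ of order one, which is odd about the center of the pulse. This is why Eq. (5) differs from the conservative profile.

At small amplitude the restriction on the damping can be removed.

**(III)** *Fix all parameters of Eq. (2), with $d>0$ and $d\neq1$. Choose $r>-1$ such that $\Sigma=3+d-2r$ satisfies*

$$|d-1|<\Sigma<\sqrt7\,|d-1|.\tag{6}$$

*For all sufficiently small $\eta>0$ there are two traveling waves that converge to the state $w=\eta$, $s=-r\eta$, $J=-v$ as $\xi\to+\infty$. As $\xi\to-\infty$ they converge to uniform states within $O(\eta^2)$ of it. They satisfy*

$$s=-r\eta-a\eta\,\mathrm{sech}^2\big[\sqrt{(1+r)a}\;\eta\xi\big]+O(\eta^2),\qquad v^2=1+\eta^2\big[1+3r-r^2-(1+r)a\big],\tag{7}$$

*where, as $\eta\to0$, the amplitude $a$ tends to*

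$$a_\pm=\frac\Sigma4\pm\sqrt{\frac{7(d-1)^2-\Sigma^2}{96}}.\tag{8}$$

The allowed range of $r$ is never empty. It contains the linearly polarized case $r=0$ when $d>(5+2\sqrt7)/3$, and otherwise the background is slightly elliptical. The parameters of Ref. [6] give $d=9/11-20g_R/(451g)$, so (III) applies to them for every $0\le g_R<18g$.

Both results rest on one balance. The reservoir lowers $L$ across the soliton. The local gain also changes a spin flux $K$, defined in the SM. Between neighboring backgrounds the two jumps must obey $\Delta L=w_0\Delta K$ to first order. A nonzero twist allows this condition to be met, and the condition selects the speed and amplitude.

The magnetic solitons of conservative mixtures [7,9] are approximations valid for $g-g_{12}\ll g$. Exact constant-density spin solitons are known when $g_{11}+g_{22}=2g_{12}$ [10], which for polaritons would mean $g=g_{12}$. Weakly nonlinear reductions have been derived for conservative polarization waves [11] and for decaying scalar polariton solitons [12]. The closest non-decaying relatives of our solutions are scalar sources and sinks of particle current [13–15]. Amplitude selection by weak gain and loss is familiar from perturbed Korteweg–de Vries equations [16], and our persistence argument adapts the Melnikov method for slowly varying oscillators [17].

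We turn to the linear excitations, since a counterflow could destabilize the background. On an untwisted, linearly polarized condensate the spin mode is undamped [6]. The twist couples this mode to the density, and the coupling turns out to damp it.

**(IV)** *On a linearly polarized helix with no net current and $0<w^2<\min(1,d)$, every excitation with wave number $q\ne0$ is damped. The same holds for both backgrounds in (III), and for both backgrounds in (II) when $w_0^2<\min(1,d)$.*

For $g_{12}=-0.1g$ the last condition holds at $w_0=1/2$ whenever $h/b<25/44$.

In summary, the uniformly pumped spinor model has no constant-density magnetic soliton, but it has non-decaying magnetic solitons fed by a spin supercurrent. We have proved their existence and the linear stability of their backgrounds. We have not proved that the solitons themselves are dynamically stable. Heuristically, a pulse grows when the balance integral in the SM is positive. This suggests that the branch $a_+$ attracts nearby pulses, while $a_-$ and the sign change used for (II) mark thresholds between decay and growth. Settling this requires the spectrum about the soliton.

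---

## Supplemental Material

### A. Traveling-wave equations and proof of (I)

Equation (2) gives $\Psi_l''=2(U_l-\mu_l)\Psi_l+iG\Psi_l$, with $U_{1,2}=cy\pm ns+h\epsilon G$. Hence

$$J'=Gn,\qquad T'=GJ+\sum_l(U_l-\mu_l)n_l',\qquad \tfrac14y''=T+\sum_l(U_l-\mu_l)n_l.$$

The first two relations yield Eq. (3). Eliminating $T$ from the third yields Eq. (4).

Where $n_1n_2>0$, put $s=\sin\varphi$ and $j=n(1-s^2)w$. The two continuity equations, the two amplitude equations and the reservoir equation are equivalent to the seven-dimensional system

$$J'=Gn,\qquad j'=-Js',\qquad\alpha\epsilon^2vG'=b\epsilon G+y(1+\epsilon G),\tag{S1}$$

$$(n\varphi')'=4n\cos\varphi\,\big[w(J/n-sw)+ns-\mu\big],\tag{S2}$$

$$\tfrac14y''=T+n(cy+h\epsilon G)+n^2s^2-n(\bar\mu+\mu s),\tag{S3}$$

in which

$$T=\frac{J^2}{2n}+\frac{j^2}{2n\cos^2\varphi}+\frac{n\varphi'^2}8+\frac{y'^2}{8n}.$$

The profile of Ref. [6] has $\mu=0$, $\bar\mu=v^2/2$, $j=vs$ and $T=(v^2+s^2)/2$. It satisfies (S1) and (S2). In (S3) its left side is $0$ and its right side is $\frac32s^2$.

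Suppose $D_s\psi=0$ and $\psi\not\equiv0$. The zeros of $n$ are isolated, because $\Psi$ solves a linear second-order equation. Thus $G\equiv0$, and the argument in the main text makes both densities constant. Both currents are constant too, so the solution is a plane wave.

For the second statement, let $\sigma=\epsilon G>-1$ and $\Theta=\sigma-\ln(1+\sigma)\ge0$. The reservoir equation gives

$$y=\frac{\alpha\epsilon v\sigma'-b\sigma}{1+\sigma},\qquad\sigma y=\alpha\epsilon v\Theta'-\frac{b\sigma^2}{1+\sigma}.$$

Insert these in Eq. (3), and integrate $\sigma y'$ and $J\Theta'$ by parts, using $J'=\sigma n/\epsilon$. All boundary terms vanish with $\sigma$, so

$$L\Big|_{-\infty}^{+\infty}=\int\frac{bJ\sigma^2+\alpha v\,\sigma\Theta\,[1-(b-1)\sigma]-h\alpha\epsilon^2v\sigma'^2}{\epsilon(1+\sigma)}\,d\xi .$$

We have $\sigma\Theta[1-(b-1)\sigma]\le\sigma^2/[8(b-1)]$. For $\sigma<0$ the left side is negative, and for $\sigma>0$ the bound follows from $\Theta\le\sigma^2/2$. Under the hypothesis on $J$, the integral is therefore negative unless $G\equiv0$. ∎

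### B. Slow variables and persistence

Prescribe the state $e_0$ ahead of the soliton by $s=s_0$, $w=w_0$, $J=-v$. This fixes

$$\mu=s_0-w_0(v+s_0w_0),\qquad\bar\mu=\tfrac12\big[v^2+(1-s_0^2)w_0^2\big]+s_0^2-\mu s_0.$$

Define

$$\mathcal J(s,L)=-\sqrt{4\bar\mu-2L+4\mu s-3s^2},\qquad K=j+\int_{s_0}^s\mathcal J(\tilde s,L)\,d\tilde s,$$

$$I=\int_{s_0}^s\frac{d\tilde s}{\mathcal J(\tilde s,L)},\qquad E=L-w_0K.$$

Since $\partial_L\mathcal J=-1/\mathcal J$, we have exactly

$$K'=-(J-\mathcal J)s'-IL',\qquad E'=(1+w_0I)L'+w_0(J-\mathcal J)s'.\tag{S4}$$

The *pinned flow* is the flow of $X=(\varphi,\varphi',j)$ obtained by setting $y\equiv0$ and $\epsilon G=0$ in (S2), (S3) and $j'=-Js'$. Equation (S3) then fixes $J=J_0(X)=\mathcal J$. Direct differentiation shows that $L$ is conserved, and hence so is $K$. The definition of $L$ becomes

$$s'^2=4F,\qquad F(s;L,K)=(1-s^2)(2L-2\bar\mu-2\mu s+s^2)-\Big[K-\int_{s_0}^s\mathcal J\,d\tilde s\Big]^2.\tag{S5}$$

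Equilibria of the full system have $y=G=0$, so for every $\epsilon$ they are given by $F=F_s=0$. At $e_0$ we have $F_L=2(1-s_0^2)$ and $F_K=-w_0F_L$. If $F_{ss}\ne0$ there, the nearby equilibria form a curve parametrized by $K$, with $dE/dK=0$ at $e_0$.

Below, all estimates on invariant manifolds hold with any fixed number of derivatives.

**Lemma.** Consider smooth three-dimensional flows that depend continuously on a parameter in a compact interval. Let them and the functions $E,K$ be $O(\nu)$ perturbations of those at $\nu=0$. Assume:

1. At $\nu=0$, $E$ and $K$ are conserved and $s'^2=4F(s;E,K)$. The equilibrium $e_0$ is a double zero with $F_{ss}>0$, and it has a homoclinic loop that turns at a simple zero of $F$.
2. For all small $\nu$, the equilibria near $e_0$ form a curve parametrized by $K$, with $dE/dK=0$ at $e_0$.
3. $K'=O(\nu)$ and $E'=\nu\mathfrak m+O(\nu^2)$.

Suppose that $\int\mathfrak m\,d\xi$, taken along the loop, has opposite signs at the two ends of the interval. Then for every small $\nu$ and some parameter value, an orbit within $O(\nu)$ of the loop joins an equilibrium $e=e_0+O(\nu)$ to $e_0$.

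*Proof.* Each equilibrium on the curve has a one-dimensional stable and unstable manifold, depending smoothly on the equilibrium. Follow the stable manifold of $e_0$ backward, and the unstable manifold of $e$ forward, to the plane $s'=0$ near the turning point. Call the intersections $p_+$ and $p_-(e)$. Because the zero is simple, the crossings are transversal and $(E,K)$ are coordinates on the plane.

We have $K(p_-(e))=K(e)+O(\nu)$. So a unique $e=e_0+O(\nu)$, continuous in the parameter, gives $K(p_-)=K(p_+)$. By assumption 2, $E(e)-E(e_0)=O(\nu^2)$.

The function $E'$ vanishes at equilibria, and both half-orbits converge at a uniform exponential rate. Integrating $E'$ along them gives

$$E(p_-)-E(p_+)=\nu\int\mathfrak m\,d\xi+o(\nu).$$

By the intermediate value theorem, this vanishes at some parameter value, and there $p_-=p_+$. ∎

### C. Strong damping: proof of (II)

**The pinned pulses.** For $s_0=0$, Eq. (S5) at the values of $L,K$ belonging to $e_0$ is Eq. (5). Take $w_0=1/2$, and put

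$$\lambda=v^2,\quad s=-vu,\quad z=\sqrt{(1-u)(1+3u)},\quad Z=\int_0^uz.$$

Then $\mathcal J=-vz$ and $F=\lambda u^2f(u)$, where

$$u^2f=Z-u+\tfrac34u^2-\lambda(Z^2-u^3+u^4),\qquad f(0)=\tfrac54-\lambda.$$

With $N=2Z-u(1+z)$, differentiation gives

$$u^3f_u=-(1-\lambda u)N-\tfrac\lambda2(u^4-N^2).\tag{S6}$$

The function $N$ vanishes with its first derivative at $u=0$, and

$$N_{uu}=4u/z^3,\qquad N_{uuu}=4(1-u+6u^2)/z^5>0.$$

Hence $N/u^2$ is positive and increasing. Since $Z(1)=\frac16+\frac{4\sqrt3\pi}{27}<1$, we have $N(1)=2Z(1)-1<1$, and so $0<N<u^2$ on $(0,1]$. By (S6), $f_u<0$ wherever $\lambda u\le1$.

Let $\lambda_*=[Z(1)-\frac14]/Z(1)^2$, which lies in $(\frac34,1)$. For $\lambda_*<\lambda\le1$ we have $f(1)<0$. For $1<\lambda\le\frac54$ we have $f(\frac12)<0$, because there the first term of Eq. (5) equals $(1-\lambda/4)(1-\lambda)/4<0$.

Thus, for every $\lambda\in(\lambda_*,\frac54)$, $f$ has a simple first zero $u_1<1$, with $vu_1<1$. This gives a homoclinic loop on which $\mathcal J<0$ and $|s|<1$. Moreover, $u_1\to0$ as $\lambda\to\frac54$, and $u_1\to1$ as $\lambda\to\lambda_*$.

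**Slow manifold.** We use Fenichel's theorem [18]. It states that a compact, normally hyperbolic manifold of equilibria of a fast system persists as a locally invariant graph. The graph has any prescribed finite smoothness in the base point and parameters, and it contains all nearby equilibria.

Work near the loops belonging to a compact subinterval of $(\lambda_*,\frac54)$. Put $\delta=\epsilon^{1/3}$, $y=\delta^2Y_0$, $y'=\delta Y_1$ and $G=\Gamma/\delta$. The equations for $X$ are regular in $\delta$, and the others become

$$\delta Y_0'=Y_1,\qquad\delta Y_1'=2(J^2-J_0^2)+O(\delta),\qquad\delta J'=n\Gamma,$$

$$\alpha v\delta^3\Gamma'=b\Gamma+Y_0(1+\delta^2\Gamma).$$

A first application of the theorem, on the scale $\delta^3$, gives $\Gamma=-Y_0/b+O(\delta)$. The remaining fast system, on the scale $\delta$, has equilibria $Y_0=Y_1=0$, $J=J_0(X)$. Its eigenvalues satisfy $\Lambda^3=4|J_0|/b$, so none is purely imaginary. A second application gives a three-dimensional invariant graph over $X$, with $J=J_0+O(\delta)$.

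On this graph $X'$ is bounded, so $G=J'/n=O(1)$. The reservoir equation then gives $y=-b\epsilon J'+O(\epsilon^2)$, and $y'$, $y''$ are $O(\epsilon)$. By (S3), $J=J_0+O(\epsilon)$, so the flow is within $O(\epsilon)$ of the pinned flow. Equations (3) and (4) give, up to $O(\epsilon^2)$,

$$L'=b\epsilon JJ'^2,\qquad J-\mathcal J=-\frac{b\epsilon}J\Big[(2\bar\mu+2\mu s-3s^2-d)J'+\tfrac14J'''\Big].$$

By (S4), the Lemma applies with $\nu=\epsilon$. Let $\chi=s'/J$, so that $J'=(2\mu-3s)\chi$ on a pinned pulse. After one integration by parts, $\int\mathfrak m\,d\xi=bM$, where

$$M=\int\Big\{(1+w_0I)JJ'^2-w_0(2\bar\mu+2\mu s-3s^2-d)\chi J'+\frac{w_0}4\chi'J''\Big\}d\xi.\tag{S7}$$

It remains to show that $M$ changes sign.

**Small pulses.** As $\lambda\to\frac54$, we have $J\to-v$, $I\to0$ and $J'/s'\to1$ uniformly. Both $\chi'$ and $J''$ are $O(|s''|+s'^2)$. Also $\int s''^2=-2\int F_{ss}s'^2$, and $F_{ss}\to0$ uniformly on the loop. The last term of (S7) is therefore negligible. Using $2\bar\mu=v^2+\frac14$,

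$$\frac M{\int s'^2d\xi}\to-v+\frac{v^2+\frac14-d}{2v}=-\frac{1+d}{\sqrt5}<0.$$

**Large pulses.** Let $\lambda\to\lambda_*$. The function $F$ is $C^1$ up to $u=1$, and by (S6) its slope there is nonzero. Near the center of the pulse, $\chi^2=4F/\mathcal J^2$ is therefore bounded above and below by fixed multiples of $(u_1-u)/(1-u)$.

It follows that $\chi$, $J'$, $I$ and $s''$ stay bounded. The tails decay at a uniform exponential rate, so the first two terms of (S7) stay bounded. For the third,

$$\int\chi'J''\,d\xi=\int\big[v(3u-1)\chi'^2+\tfrac32s''\chi^2\big]d\xi.$$

The second term here is bounded, and so is the contribution of the region $u\le\frac12$ to the first.

At the center $\chi=0$. At $u=2u_1-1$, which is reached within a distance $O(\sqrt{1-u_1})$, $|\chi|$ exceeds a fixed positive constant. By the Cauchy–Schwarz inequality, the integral of $\chi'^2$ over this stretch diverges at least as $(1-u_1)^{-1/2}$. Its coefficient $v(3u-1)$ tends to $2v$, so $M\to+\infty$.

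Now fix two speeds with opposite signs of $M$, and apply the Lemma on the interval between them. All hypotheses are open conditions on this compact interval, so they persist for $w_0$ near $1/2$. The pulse height is bounded below on it. ∎

### D. Small amplitude: proof of (III)

Linearize (S1)–(S3) at $X=0$, $y=G=0$, $J=-1$, with $v=1$, $\mu=0$ and $\bar\mu=\frac12$. The spin block, $\varphi''=4(\varphi-j)$ and $j'=\varphi'$, is nilpotent. The density block decouples from it and has characteristic equation

$$\Lambda\big(\tfrac14\Lambda^2+1-c\big)(\alpha\epsilon^2\Lambda-b\epsilon)+1-h\epsilon\Lambda=0.$$

Zero is not a root. For $\Lambda=iq\ne0$, the imaginary part forces $1-c-q^2/4=-h/b$, and the real part is then at least 1. The density block is thus hyperbolic.

The center manifold theorem [19] gives a locally invariant graph over $X$. It has any prescribed finite smoothness in $X$ and the parameters, is tangent to the spin block, and contains all nearby equilibria.

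Take $w_0=\eta$, $s_0=-r\eta$ and $v$ as in Eq. (7), with $a$ in a compact subinterval of $(0,\infty)$. Then $\mu=s_0-w_0+O(\eta^3)$ and $\bar\mu=\frac12+O(\eta^2)$. Use the coordinates

$$S=(s-s_0)/\eta,\qquad s'/\eta^2,\qquad(s-j-\mu)/\eta^3$$

on a bounded set. By tangency, $J+1$, $y$, $y'$ and $G$ are $O(\eta^2)$. Hence

$$s''=4(s-j-\mu)+O(\eta^3),\qquad(s-j)'=(1+J)s'=O(\eta^4).$$

In these coordinates the vector field is $\eta$ times a smooth field, so each $\xi$-derivative gains a factor $\eta$.

It follows that $G=J'/n=O(\eta^3)$, $y=-b\epsilon J'+O(\eta^4)$ and $y''=O(\eta^5)$. Equations (3) and (4) now give

$$L'=-b\epsilon J'^2+O(\eta^7),\qquad J-\mathcal J=(1-d)b\epsilon J'+O(\eta^4),$$

$$J'=(3s-2\mu)s'+O(\eta^4).$$

The terms of $L$ that contain $y$ or $y'$ are $O(\eta^5)$, because $\bar\mu-J^2/2=O(\eta^2)$. So (S5) holds up to $O(\eta^5)$.

Put $\zeta=\eta\xi$, $\mathcal K=[K-K(e_0)]/\eta^3$ and $\mathcal E=[E-E(e_0)]/\eta^4$. At fixed $S$, $\mathcal K$ equals minus the third coordinate, up to a constant and $O(\eta)$, so it can replace that coordinate.

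To expand $F$, note that at the values of $L,K$ belonging to $e_0$,

$$j=(1-s_0^2)w_0+v\eta S-\tfrac12\eta^3\big[(2-r)S^2+S^3\big]+O(\eta^5).$$

The quartic terms in $S$ cancel in $F$. Together with (S4), this gives

$$\tfrac14S_\zeta^2=(1+r)S^2(a+S)+2\mathcal E-2\mathcal KS+O(\eta),\qquad\mathcal K_\zeta=O(\eta),$$

$$\mathcal E_\zeta=-\eta\,b\epsilon\,(2-r+3S)(1+d-r+3S)S_\zeta^2+O(\eta^2).$$

The Lemma applies with $\nu=\eta$ and the loop $S=-a\,\mathrm{sech}^2[\sqrt{(1+r)a}\,\zeta]$. With weight $S_\zeta^2$, the averages of $\mathrm{sech}^2$ and $\mathrm{sech}^4$ are $4/7$ and $8/21$. Hence $\int\mathfrak m\,d\zeta$ is a negative multiple of

$$(2-r)(1+d-r)-\tfrac{12}7\Sigma a+\tfrac{24}7a^2=\tfrac{24}7(a-a_+)(a-a_-).$$

Under condition (6) the roots $a_\pm$ are positive and distinct. Applying the Lemma on arbitrarily small intervals around each root proves (III). ∎

### E. Linear excitations: proof of (IV)

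Consider a uniform state with densities $n_l$ and laboratory velocities $k_{1,2}=\bar k\pm w$. Take perturbations proportional to $e^{iq(x-Ct)}$ with $q>0$; negative $q$ follows by conjugation. Define

$$\Delta_l=\frac{(C-k_l)^2-q^2/4}{n_l}-2,\qquad p=\frac{\alpha\epsilon^2q^2h}b\ge0,\qquad V_l=(1+p)C-k_l.$$

Eliminating the phases from the linearization of Eq. (2) gives

$$\Delta_l\,\delta n_l-(c-1)y=\big[h\epsilon+i(C-k_l)/q\big]G,\qquad y=-\epsilon(b-i\alpha\epsilon qC)G.$$

The dispersion relation is the quintic

$$\epsilon q(b-i\alpha\epsilon qC)\,\mathcal P+i(V_1\Delta_2+V_2\Delta_1)=0,\qquad\mathcal P=\Delta_1\Delta_2-(d-1)(\Delta_1+\Delta_2).\tag{S8}$$

**Linearly polarized helix.** For $s=\bar k=0$, put $W=C^2+w^2-1-q^2/4$. Then

$$\tfrac14\mathcal P=(W-2w^2)^2+(1-d)W-w^2(4+q^2),$$

$$V_1\Delta_2+V_2\Delta_1=4C\big[(1+p)W-2w^2\big].$$

For $0<w^2<\min(1,d)$, the convex function $\mathcal P(W)$ is negative at $W=0$ and at $W=2w^2$. It is therefore negative at $W=2w^2/(1+p)$, which corresponds to $C^2>0$. At $C=0$,

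$$\mathcal P=4(w^2-1-q^2/4)(w^2-d-q^2/4)>0.$$

So $\mathcal P$ has four simple real zeros in $C$. At these zeros, in increasing order, the imaginary part of (S8) has signs $-,+,-,+$. It tends to $\mp\infty$ as $C\to\pm\infty$.

The zeros of the real and imaginary parts thus strictly interlace. By the Hermite–Biehler theorem [20], all roots of (S8) lie in one open half-plane. Their sum is $-ib/(\alpha\epsilon q)$, so all are damped.

**Other backgrounds.** Deform $s$ and $\bar k$ linearly to zero at fixed $w$. It suffices to exclude real roots along the way.

A real root requires $\mathcal P=0$ and $V_1\Delta_2+V_2\Delta_1=0$. Since $V_2-V_1=2w\ne0$, these imply

$$V_2\Delta_1=-V_1\Delta_2=2\iota w(d-1),\qquad\iota\in\{0,1\}.\tag{S9}$$

We also have the identity

$$n_1\Delta_1-n_2\Delta_2=-4w(C-\bar k)-2s.\tag{S10}$$

In case (II), $w$ stays near $w_0$, while $s$ and $\bar k$ are $O(\epsilon)$. For large $|C|$, (S9) makes both $\Delta_l$ small, which contradicts (S10). For bounded $C$ and large $q$, $\mathcal P>0$. On the remaining compact set, which includes $q=0$, the strict inequalities found for the helix exclude real roots when $\epsilon$ is small.

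In case (III), $s$, $w$ and $\bar k$ all tend to zero with $\eta$. Also $|s/w|\le|r|+o(1)$, and $|r|<\min(2,1+d)$ by (6).

If $C$ were near zero, both $\Delta_l$ would be at most about $-2$. The equation $\mathcal P=0$ would then read $1=(1-d)(|\Delta_1|^{-1}+|\Delta_2|^{-1})$, which is impossible for $d>0$. So $|C|$ is bounded away from zero.

Then (S9) gives $\Delta_l=O(w)$, and hence $C^2\ge1-o(1)$. Equations (S9) and (S10) yield

$$-\frac sw=2C+\frac{\iota(d-1)}{(1+p)C}+o(1).$$

The right side has modulus at least $\min(2,1+d)-o(1)$, a contradiction. ∎

---

## References

[1] N. Akhmediev and A. Ankiewicz (eds.), *Dissipative Solitons* (Springer, 2005).

[2] I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).

[3] L. A. Smirnov, D. A. Smirnova, E. A. Ostrovskaya, and Y. S. Kivshar, Phys. Rev. B **89**, 235310 (2014).

[4] Y. Xue and M. Matuszewski, Phys. Rev. Lett. **112**, 216401 (2014).

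[5] X. Xu, L. Chen, Z. Zhang, and Z. Liang, J. Phys. B **52**, 025303 (2019).

[6] C. Jia, R. Wu, Y. Hu, W.-M. Liu, and Z. Liang, "Dissipative magnetic polariton soliton," arXiv:1907.13300.

[7] C. Qu, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **116**, 160402 (2016).

[8] M. Wouters and I. Carusotto, Phys. Rev. Lett. **99**, 140402 (2007).

[9] T. Congy, A. M. Kamchatnov, and N. Pavloff, SciPost Phys. **1**, 006 (2016).

[10] L.-C. Zhao *et al.*, Phys. Rev. A **101**, 043621 (2020).

[11] A. M. Kamchatnov, Y. V. Kartashov, P.-É. Larré, and N. Pavloff, Phys. Rev. A **89**, 033618 (2014).

[12] R. Carretero-González *et al.*, "A Korteweg–de Vries description of dark solitons in polariton superfluids," arXiv:1710.01336.

[13] N. Bekki and K. Nozaki, Phys. Lett. A **110**, 133 (1985).

[14] A. Opala, M. Pieczarka, N. Bobrovska, and M. Matuszewski, arXiv:1803.02234.

[15] M. Kulczykowski, N. Bobrovska, and M. Matuszewski, "Bright sink-type localized states in exciton-polariton condensates," arXiv:1501.07791.

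[16] C. I. Christov and M. G. Velarde, Physica D **86**, 323 (1995).

[17] S. Wiggins and P. Holmes, SIAM J. Math. Anal. **18**, 612 (1987).

[18] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[19] A. Vanderbauwhede, Dynamics Reported **2**, 89 (1989).

[20] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (AMS, 1964), Ch. VII.
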